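\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wto}{\overset{w}{\longrightarrow}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Cov}{Cov}

\title[A Short Proof of the CLT for Smooth Transport Maps]{A Short Proof of the Central Limit Theorem\\ for Smooth Optimal Transport Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brenier map between two densities on the flat torus can be estimated by replacing the target density with a kernel estimator. Manole, Balakrishnan, Niles-Weed and Wasserman showed that this estimator is pointwise asymptotically Gaussian in dimension $d\ge3$. We give a short proof of their theorem. The difference of the two conjugate Brenier potentials solves an exact linear equation in divergence form, and one Schauder estimate suffices to freeze its coefficients. What remains is an explicit average of independent random vectors. The argument also weakens the hypotheses: the densities may have any positive H\"older exponent, rather than an exponent above two, and the bandwidth need only be polynomially larger than $n^{-1/d}$, rather than $n^{-1/(d+4)}$.
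\end{abstract}

\maketitle

\section{Introduction}

The Brenier map is the gradient of a convex function which carries one probability law to another \citep{brenier}. When the target law is known only through a sample, it is natural to estimate its density and to compute the Brenier map onto the estimate. Inference based on such a \emph{plugin estimator} requires its limiting distribution, and the obstacle is that the map depends on the density through the nonlinear Monge-Amp\`ere equation.

We work on the flat torus $\T^d=\R^d/\Z^d$. Let $P$ and $Q$ have positive H\"older continuous densities $p$ and $q$, and let $T_0=\nabla\varphi_0$ be the Brenier map from $P$ to $Q$. Given independent observations $Y_1,\dots,Y_n$ from $Q$, a smooth kernel $K$ of integral one, and a bandwidth $h_n$, set
\[
\hat q_n(z)=\frac1n\sum_{i=1}^n\sum_{\xi\in\Z^d}K_{h_n}(z-Y_i-\xi),\qquad K_h=h^{-d}K(\cdot/h).
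\]
When $\hat q_n$ is everywhere positive, $\hat T_n$ denotes the Brenier map from $p$ to $\hat q_n$. Otherwise its definition is immaterial, and we take it to be the identity.

Minimax rates for estimating smooth Brenier maps in $L^2$ were found by \citet{hutter}, and \citet{plugin} showed that plugin estimators attain them. The pointwise limit law of $\hat T_n$ is the main result of \citet[Theorem~5]{clt}. Our purpose is to give a simpler proof of that result, which we obtain in the following stronger form.

\begin{theorem*}[Informal]
Let $d\ge3$, and let $p,q$ be positive and $s$-H\"older smooth for some $s>0$. If $h_n\asymp n^{-a}$ with $1/(d+2s)<a<1/d$, then at every point $x$,
\[
\sqrt{nh_n^{d-2}}\,\big(\hat T_n(x)-T_0(x)\big)\wto N(0,\Sigma(x))
\]
for an explicit positive definite matrix $\Sigma(x)$.
\end{theorem*}

\citet{clt} assume in addition that $s>2$ and $a<1/(d+4)$. Their proof first expands the Monge-Amp\`ere operator in H\"older spaces, which requires a separate stability theorem for the potentials. It then finds the variance of the linear term by freezing coefficients, with errors controlled by pointwise bounds on periodic Green's functions and a series of singular integral estimates. The bias is treated with negative Sobolev norms and Mikhlin's multiplier theorem. This is the argument presented in the surveys of \citet{survey1} and \citet{survey2}, and we know of no other proof.

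Several related results have appeared since. \citet{gss} and \citet{cdk} differentiate Brenier maps along curves of densities on Euclidean domains, and the former deduce a limit law for a fixed smoothing kernel. For the unsmoothed empirical measure in low dimension, \citet{gms} prove a central limit theorem for the potential, and \citet{kono} for scalar functionals of the map. These limit laws hold at the rate $\sqrt n$, and do not cover the value of $\hat T_n$ at a point when $h_n\to0$.

We now outline our argument. It keeps the plan of \citet{clt}, which is to reduce to a constant-coefficient equation and to compute a covariance by Fourier series, but it makes the reduction in one deterministic step. Let $\hat\psi$ and $\psi_0$ be the Legendre transforms of the estimated and true potentials. Their difference $u=\hat\psi-\psi_0$ satisfies, with no remainder,
\begin{equation}\label{eq:intro}
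\dv(A\nabla u)=\hat q_n-q,
\end{equation}
where $A$ is an elliptic and H\"older continuous matrix field depending on the data. Let $v$ solve the same equation with $A$ replaced by a deterministic constant matrix close to $A(y)$, where $y=T_0(x)$. Since the noise in $\hat q_n$ oscillates at the scale $h_n$, the function $v$ is much smaller than its gradient. A duality argument shows that $u$ inherits this property. The interior Schauder estimate for $u-v$, on a small ball around $y$, then gives $\nabla u(y)\approx\nabla v(y)$. Finally, $\nabla v(y)$ is a sample average with an explicit Fourier series.

The ingredients have precedents. For a uniform source measure, equation~\eqref{eq:intro} is the averaged cofactor identity used by \citet[Section~3]{acdf}, who build on \citet{loeper}. Passing to conjugates avoids composing $\hat q_n$ with the unknown map, a composition which costs a derivative in the original proof; see the discussion in \citet{survey2}. The duality step is the Aubin-Nitsche argument of numerical analysis, and combining it with an interior estimate is in the spirit of \citet{ns}. That Brenier potentials are more stable than their gradients is the subject of \citet{gms}, who also argue by duality, and of \citet{lm}. Our contribution is to combine these ideas into the pointwise estimate of Theorem~\ref{thm:lin}.

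\subsection{Outline}
Section~\ref{sec:main} states the linearization bound and the central limit theorem. The former is proved in Section~\ref{sec:lin}. Section~\ref{sec:bv} studies the linear term, Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:disc} comments on its scope. Beyond textbook probability, we use two outside results: Caffarelli's regularity theorem, recalled below, and the Schauder estimate, recalled in Appendix~\ref{app:pde}.

\subsection{Notation}
Functions on $\T^d$ are $\Z^d$-periodic functions on $\R^d$. Integrals and function norms are taken over $\T^d$ unless another domain is shown, and differential equations are understood in the weak sense. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\infty$ for the uniform norm, and $B_r$ for the ball of radius $r$ about the origin. For non-integer $\alpha>0$, $\cC^\alpha$ is the usual H\"older space, $\cC_0^\alpha$ consists of its mean-zero elements, and $\cC_+^\alpha$ of its strictly positive elements. Put
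\[
\omega_\alpha(f_1,\dots,f_k)=\sum_{j=1}^k\big(\|f_j\|_{\cC^\alpha}+\|1/f_j\|_\infty\big).
\]
Treating increments shorter and longer than $h$ separately gives
\begin{equation}\label{eq:interp}
\|f\|_{\cC^\alpha}\le 3h^{-\alpha}\big(\|f\|_\infty+h\|\nabla f\|_\infty\big),\qquad 0<\alpha<1,\quad 0<h\le1.
\end{equation}
The symbol $\cF[f](\xi)$ denotes the integral of $f(z)e^{-2\pi i\langle\xi,z\rangle}$, taken over $\T^d$ if $f$ is periodic and over $\R^d$ otherwise. Convolution on $\R^d$ is denoted by $\star$. The cofactor matrix of an invertible symmetric matrix $H$ is $\cof H=\det(H)H^{-1}$; its entries are polynomials in those of $H$. Finally, $a\lesssim b$ means $a\le Cb$ for a constant whose dependence is specified in each section, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Background on Periodic Brenier Maps}
The next result combines the existence theorem of \citet{cordero} with the regularity theory of \citet{caf90,caf92}. This quantitative form is recorded in \citet[Theorem~2.2]{acdf} for $d=2$, and in \citet{plugin} for general $d$. It is also the starting point of \citet{clt}.

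\begin{theorem}\label{thm:caf}
Let $0<\gamma<1$, and let $p,q\in\cC_+^\gamma$ be probability densities. Up to an additive constant, there is a unique convex function $\varphi_0$ on $\R^d$ such that $\varphi_0-\|\cdot\|^2/2$ is periodic and $T_0=\nabla\varphi_0$ pushes $p$ forward to $q$. The map $T_0$ is a $\cC^1$ diffeomorphism with inverse $\nabla\psi_0$, where $\psi_0=\varphi_0^*$ is the Legendre transform of $\varphi_0$. The function $\psi_0-\|\cdot\|^2/2$ is periodic, and
\begin{equation}\label{eq:caf}
\|\nabla^2\psi_0\|_{\cC^\gamma}\le\lambda,\qquad \nabla^2\psi_0\succeq I_d/\lambda,\qquad p(\nabla\psi_0)\det(\nabla^2\psi_0)=q,
\end{equation}
where $\lambda$ depends only on $d$, $\gamma$ and an upper bound on $\omega_\gamma(p,q)$.
\end{theorem}

\section{Main Results}\label{sec:main}

We fix a point $x\in\R^d$ for the rest of the paper, and define
\[
y=T_0(x),\qquad M=\nabla^2\psi_0(y),\qquad A_0=q(y)M^{-1},\qquad L_0v=\dv(A_0\nabla v).
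\]
Evaluating the last identity of~\eqref{eq:caf} at $y$ gives
\begin{equation}\label{eq:MAy}
q(y)=p(x)\det M,\qquad\text{and hence}\qquad A_0=p(x)\cof M.
\end{equation}
The operator $L_0$ has constant coefficients. Its inverse $L_0^{-1}$ on mean-zero periodic functions multiplies the Fourier coefficient of index $\xi\neq0$ by $-1/(4\pi^2\langle A_0\xi,\xi\rangle)$.

\subsection{Pointwise Linearization}
Our first result is deterministic. It says that $L_0$ determines the response of $T_0(x)$ to a small and rapidly oscillating perturbation of $q$.

\begin{theorem}\label{thm:lin}
Let $d\ge2$, $0<\beta\le\gamma<1$ and $\theta=\gamma^2/(d+4)$. Let $p,q,\hat q\in\cC_+^\gamma$ be probability densities, let $\hat T$ be the Brenier map from $p$ to $\hat q$, and set $v=L_0^{-1}[\hat q-q]$. Suppose that, for some $0<\delta\le\eta\le1$,
\[
\|v\|_{\cC^{1+\beta}}\le\delta\qquad\text{and}\qquad\|v\|_{L^2}\le\eta\delta.
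\]
Then
\[
\big\|\hat T(x)-T_0(x)+M^{-1}\nabla v(y)\big\|\le C\eta^\theta\delta,
\]
where $C$ depends only on $d,\beta,\gamma$ and an upper bound on $\omega_\gamma(p,q,\hat q)$.
\end{theorem}

The value of $\theta$ is unimportant. What matters is that it does not depend on $\beta$, so that the gain $\eta^\theta$ can absorb the cost of using a H\"older norm of small exponent $\beta$.

\subsection{Pointwise Central Limit Theorem}
We use the following assumption on the kernel.

\medskip
\noindent\textbf{Condition K($\alpha$).} The kernel $K\in\cC_c^\infty(\R^d)$ is real-valued, and $|\cF[K](\xi)-1|\le C\|\xi\|^\alpha$ for some $C>0$ and all $\xi\in\R^d$.

\begin{theorem}\label{thm:clt}
Let $d\ge3$, let $s>0$ be a non-integer, and let $p,q\in\cC_+^s$ be probability densities. Assume Condition \textup{K($s+1$)}, and that
\begin{equation}\label{eq:band}
h_n\asymp n^{-a},\qquad \frac1{d+2s}<a<\frac1d.
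\end{equation}
Then, for every $x$,
\[
\sqrt{nh_n^{d-2}}\,\big(\hat T_n(x)-T_0(x)\big)\wto N(0,\Sigma(x)),
\]
where $\Sigma(x)$ is the finite and positive definite matrix
\[
\Sigma(x)=\frac1{p(x)}\int_{\R^d}\xi\xi^\top\left(\frac{|\cF[K](M\xi)|}{2\pi\langle M\xi,\xi\rangle}\right)^2d\xi,\qquad M=\nabla^2\varphi_0^*(\nabla\varphi_0(x)).
\]
\end{theorem}

Theorem~5 of \citet{clt} is the special case in which $s>2$, $a<1/(d+4)$, and $K$ is even and subject to a restriction on its support. For even $K$ the transform $\cF[K]$ is real, so the two covariance formulas coincide.

\section{Linearization of the Monge-Amp\`ere Equation}\label{sec:lin}

This section proves Theorem~\ref{thm:lin}. Constants depend only on the quantities listed there, or on those listed in the lemma being proved.

\subsection{An Exact Linear Equation}
Let $\nabla\hat\psi$ be the inverse of $\hat T$, as given by Theorem~\ref{thm:caf}. The function $u=\hat\psi-\psi_0$ is periodic, and we choose the additive constant in $\hat\psi$ so that $u$ has mean zero. Define
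\begin{equation}\label{eq:A}
\psi_t=\psi_0+tu,\qquad A=\int_0^1p(\nabla\psi_t)\cof(\nabla^2\psi_t)\,dt.
\end{equation}

\begin{lemma}\label{lem:exact}
The matrix field $A$ is periodic and symmetric, with $A\succeq I_d/\Lambda$ and $\|A\|_{\cC^\gamma}\le\Lambda$ for some $\Lambda\lesssim1$. Moreover, $\dv(A\nabla u)=\hat q-q$.
\end{lemma}

\begin{proof}
The two inequalities in~\eqref{eq:caf} hold for $\psi_0$ and $\hat\psi$ with a common $\lambda$, and therefore for each convex combination $\psi_t$. Thus $\nabla\psi_t$ is a uniformly Lipschitz $\cC^1$ diffeomorphism of $\R^d$ which commutes with integer translations. The assertions about $A$ follow.

Let $S_t=(\nabla\psi_t)^{-1}$, so that $S_0=T_0$ and $S_1=\hat T$. By the implicit function theorem, $\partial_tS_t=-[(\nabla^2\psi_t)^{-1}\nabla u]\circ S_t$. Hence, for smooth periodic $\phi$,
\begin{align*}
\int\phi\,(\hat q-q)=\int\big(\phi\circ S_1-\phi\circ S_0\big)\,p
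&=-\int_0^1\!\!\int\big(\langle\nabla\phi,(\nabla^2\psi_t)^{-1}\nabla u\rangle\circ S_t\big)\,p\;dt\\
&=-\int\langle\nabla\phi,A\nabla u\rangle,
\end{align*}
where the last step is the change of variables by $\nabla\psi_t$.
\end{proof}

\subsection{Freezing the Coefficients}
The next lemma concerns linear equations only.

\begin{lemma}\label{lem:freeze}
Let $\beta,\gamma,\theta$ be as in Theorem~\ref{thm:lin}. Let $A$ be a periodic symmetric matrix field with $A\succeq I_d/\Lambda$ and $\|A\|_{\cC^\gamma}\le\Lambda$, and let $A_0$ be a constant symmetric matrix with $\|A_0\|\le\Lambda$. Suppose that $u,v\in\cC_0^{1+\beta}$ and $0<\eta\le1$ satisfy
\[
\dv(A\nabla u)=\dv(A_0\nabla v),\qquad\|v\|_{\cC^{1+\beta}}\le1,\qquad\|v\|_{L^2}\le\eta.
\]
Then, with constants depending only on $d,\beta,\gamma,\Lambda$,
\[
\|u\|_{\cC^{1+\beta}}\lesssim1\qquad\text{and}\qquad\|\nabla u(y)-\nabla v(y)\|\lesssim\|A(y)-A_0\|+\eta^\theta.
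\]
\end{lemma}

\begin{proof}
The first bound is the periodic Schauder estimate, Lemma~\ref{lem:schauder}(ii), with $f=0$ and $F=A_0\nabla v$. We prove the second in two steps.

\smallskip
\noindent\textbf{Step 1: $u$ is small in $L^2$.}
Let $\chi$ be the mean-zero solution of $\dv(A\nabla\chi)=-u$, and put $Z=A_0\nabla\chi$. Lemma~\ref{lem:schauder}(ii), now with exponent $\gamma$, gives $\|Z\|_{\cC^\gamma}\lesssim\|u\|_\infty\lesssim1$. A standard mollification $Z_\eta$ of $Z$ at scale $\eta$ thus satisfies $\|Z-Z_\eta\|_\infty\lesssim\eta^\gamma$ and $\|\dv Z_\eta\|_\infty\lesssim\eta^{\gamma-1}$. Testing the equation for $\chi$ against $u$, and that for $u$ against $\chi$, we obtain
\[
\int u^2=\int\langle A\nabla\chi,\nabla u\rangle=\int\langle Z,\nabla v\rangle=\int\langle Z-Z_\eta,\nabla v\rangle-\int v\dv Z_\eta\lesssim\eta^\gamma.
\]
In particular, $\|u-v\|_{L^2}\lesssim\eta^{\gamma/2}$.

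\smallskip
\noindent\textbf{Step 2: Localization.}
We have $\dv(A\nabla(u-v))=\dv((A_0-A)\nabla v)$. For $0<r\le1$ and $z\in B_1$, set
\[
w(z)=r^{-1}(u-v)(y+rz),\qquad A_r(z)=A(y+rz),\qquad F(z)=(A_0-A_r(z))\nabla v(y+rz).
\]
Then $\dv(A_r\nabla w)=\dv F$ in $B_1$, and $A_r$ obeys the same bounds as $A$. By Step~1 and the H\"older continuity of $A$,
\[
\|w\|_{L^2(B_1)}\lesssim r^{-1-d/2}\eta^{\gamma/2},\qquad
\|F\|_{\cC^\beta(B_1)}\lesssim\|A_0-A_r\|_{\cC^\beta(B_1)}\lesssim\|A(y)-A_0\|+r^\gamma.
\]
The interior Schauder estimate, Lemma~\ref{lem:schauder}(i), bounds $\nabla w(0)=\nabla u(y)-\nabla v(y)$ by the sum of these two norms. Choose $r=\eta^{\gamma/(d+4)}$, for which $r^{-1-d/2}\eta^{\gamma/2}=r\le r^\gamma=\eta^\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}
By Lemma~\ref{lem:exact}, $\dv(A\nabla u)=\dv(A_0\nabla v)$. Applying Lemma~\ref{lem:freeze} to $u/\delta$ and $v/\delta$ gives
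\begin{equation}\label{eq:uv}
\|\nabla u\|_\infty\lesssim\delta,\qquad\|\nabla u(y)-\nabla v(y)\|\lesssim\big(\|A(y)-A_0\|+\eta^\theta\big)\delta.
\end{equation}
Since $\|\nabla^2u\|_{\cC^\gamma}\lesssim1$, comparing $\nabla^2u$ with difference quotients of $\nabla u$ of step $t$ shows that $\|\nabla^2u\|_\infty\lesssim\delta/t+t^\gamma$. Taking $t=\delta^{1/2}$ yields $\|\nabla^2u\|_\infty\lesssim\delta^{\gamma/2}\le\eta^\theta$. At the point $y$, the integrand in~\eqref{eq:A} equals
\[
p\big(x+t\nabla u(y)\big)\cof\big(M+t\nabla^2u(y)\big),
\]
while $A_0=p(x)\cof M$ by~\eqref{eq:MAy}. Hence $\|A(y)-A_0\|\lesssim\delta^\gamma+\eta^\theta\lesssim\eta^\theta$, and~\eqref{eq:uv} becomes $\|\nabla u(y)-\nabla v(y)\|\lesssim\eta^\theta\delta$.

It remains to return from the inverse maps to the maps. Let $\hat y=\hat T(x)$. Since $\nabla\hat\psi(\hat y)=x=\nabla\psi_0(y)$,
\[
-\nabla u(y)=\nabla\hat\psi(\hat y)-\nabla\hat\psi(y)=\widehat M(\hat y-y),\qquad
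\widehat M=\int_0^1\nabla^2\hat\psi\big(y+t(\hat y-y)\big)\,dt\succeq I_d/\lambda.
\]
It follows that $\|\hat y-y\|\lesssim\delta$, and then that $\|\widehat M-M\|\lesssim\delta^\gamma+\|\nabla^2u(y)\|\lesssim\eta^\theta$. Therefore
\[
M(\hat y-y)+\nabla v(y)=(M-\widehat M)(\hat y-y)+\big(\nabla v(y)-\nabla u(y)\big)
\]
has norm $\lesssim\eta^\theta\delta$. Multiplying by $M^{-1}$ proves the theorem.\qed

\section{Bias and Variance Bounds}\label{sec:bv}

From now on, the hypotheses of Theorem~\ref{thm:clt} are in force, and constants may depend on everything except $n$ and the sample. Write $h=h_n$, which we may assume is at most one, and $\tau=(nh^{d-2})^{-1/2}$. Condition~\eqref{eq:band} says exactly that
\begin{equation}\label{eq:kappa}
\tau\asymp h^{1+\kappa},\qquad\text{where }\ \kappa=\tfrac12(a^{-1}-d)\in(0,s).
\end{equation}
With $q_h=K_h\star q=\E\hat q_n$, decompose $v_n=L_0^{-1}[\hat q_n-q]$ as
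\[
v_n=b_n+V_n,\qquad b_n=L_0^{-1}[q_h-q],\qquad V_n=L_0^{-1}[\hat q_n-q_h].
\]
The following three lemmas bound the deterministic term, bound the stochastic term, and identify its limit.

\begin{lemma}\label{lem:bias}
We have $\|\nabla b_n\|_\infty+h\|\nabla^2b_n\|_\infty\lesssim h^{s+1}$.
\end{lemma}

\begin{lemma}\label{lem:sup}
There is a constant $C$ such that, with probability tending to one,
\[
\|V_n\|_{L^2}\le h^{1/4}\tau\log n\qquad\text{and}\qquad\|\nabla^kV_n\|_\infty\le Ch^{1-k}\tau\log n,\quad k=1,2,3.
\]
\end{lemma}

\begin{lemma}\label{lem:var}
We have $\tau^{-1}\nabla V_n(y)\wto N(0,q(y)\Gamma)$, where
\[
\Gamma=\int_{\R^d}\xi\xi^\top\left(\frac{|\cF[K](\xi)|}{2\pi\langle A_0\xi,\xi\rangle}\right)^2d\xi
\]
is finite and positive definite.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:bias}}
Let $g=L_0^{-1}[q-1]$. For each multi-index $\nu$ with $|\nu|\le\lfloor s\rfloor$, the derivative $\partial_jD^\nu g$ is the mean-zero solution of $L_0w=\partial_j(D^\nu q)$. By Lemma~\ref{lem:schauder}(ii) it lies in $\cC^{1+s-\lfloor s\rfloor}$, so $g\in\cC^{s+2}$. Since $L_0^{-1}$ commutes with convolution, $b_n=K_h\star g-g$.

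Under Condition K($s+1$), the derivatives of $\cF[K]$ of orders $1,\dots,\lfloor s\rfloor+1$ vanish at the origin, and so do the moments of $K$ of these orders. Taylor's formula then gives $\|K_h\star f-f\|_\infty\lesssim h^t\|f\|_{\cC^t}$ for $t\in\{s,s+1\}$. Apply this to $\nabla g\in\cC^{s+1}$ and to $\nabla^2g\in\cC^s$.\qed

\subsection{Proof of Lemma~\ref{lem:sup}}
The periodization of $K_h$ has Fourier coefficients $\cF[K](h\xi)$. Hence
\[
V_n=\frac1n\sum_{i=1}^n\big\{G_h(\cdot-Y_i)-\E G_h(\cdot-Y_i)\big\},\qquad
G_h(z)=-\sum_{\xi\in\Z^d\setminus\{0\}}\frac{\cF[K](h\xi)}{4\pi^2\langle A_0\xi,\xi\rangle}e^{2\pi i\langle\xi,z\rangle}.
\]
As $\cF[K]$ is bounded and rapidly decreasing, splitting the sum at $\|\xi\|=1/h$ shows that
\[
\sum_{\xi\ne0}\|\xi\|^\ell\,|\cF[K](h\xi)|^j\lesssim h^{-\ell-d},\qquad\ell>-d,\quad j=1,2.
\]
We use this with the triangle inequality and with Parseval's identity, recalling that $d\ge3$. For $1\le k\le4$, it gives
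\begin{equation}\label{eq:G}
\|\nabla^kG_h\|_\infty\lesssim h^{2-k-d},\qquad\|\nabla^kG_h\|_{L^2}^2\lesssim h^{4-2k-d},\qquad\|G_h\|_{L^2}^2\lesssim h^{5/2-d},
\end{equation}
where for the last bound we also used $\|\xi\|^{-4}\le\|\xi\|^{-5/2}$. In particular, $\E\|V_n\|_{L^2}^2\le\|G_h\|_{L^2}^2/n\lesssim h^{1/2}\tau^2$, and the first claim follows from Markov's inequality.

Now fix $k\le3$, and let $X(z)$ be an entry of $\nabla^kV_n(z)/(h^{1-k}\tau)$. It is a sum of $n$ independent centered variables. By~\eqref{eq:G} and the boundedness of $q$, its variance is $\lesssim h^{2-d}/(n\tau^2)=1$, and each summand is bounded by a multiple of
\begin{equation}\label{eq:summand}
h^{1-d}/(n\tau)=\tau/h\asymp h^\kappa\longrightarrow0.
\end{equation}
Bernstein's inequality gives $\mathbb P(|X(z)|>t)\le2e^{-ct}$ for all $t\ge1$ and all $z$. By~\eqref{eq:G} again, $X$ has Lipschitz constant $\lesssim h^{-d}/\tau\lesssim n^{3/2}$. A union bound over the $n^{2d}$ points of a grid of mesh $n^{-2}$, with $t$ a large multiple of $\log n$, proves the second claim.\qed

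\subsection{Proof of Lemma~\ref{lem:var}}
By~\eqref{eq:summand}, the independent summands of $\tau^{-1}\nabla V_n(y)$ tend to zero uniformly. In view of the Lindeberg-Feller theorem, it suffices to find the limit of its covariance, which is $h^{d-2}\Cov\{\nabla G_h(y-Y_1)\}$. The mean $\E\nabla G_h(y-Y_1)=\nabla g(y)+\nabla b_n(y)$ is bounded, by Lemma~\ref{lem:bias} and its proof, and so contributes nothing in the limit. We must therefore show that
\begin{equation}\label{eq:W}
\int W_h(z)\,q(y-z)\,dz\longrightarrow q(y)\Gamma,\qquad\text{where }\ W_h=h^{d-2}\,\nabla G_h\nabla G_h^\top.
\end{equation}
We do so by proving that every Fourier coefficient of $W_h$ converges to $\Gamma$. Define
\[
m(\xi)=\frac{\xi\,\cF[K](\xi)}{2\pi\langle A_0\xi,\xi\rangle}\quad(\xi\neq0),\qquad m(0)=0,
\]
so that $\cF[\nabla G_h](\xi)=-ih\,m(h\xi)$ for $\xi\in\Z^d$. Let $m_h$ be the step function equal to $m(h\xi)$ on the cube $h\xi+h[-\frac12,\frac12)^d$, for each $\xi\in\Z^d$. Then $m_h\to m$ pointwise away from the origin. If $\xi\ne0$, every point of its cube has norm at most $(1+\sqrt d)\|h\xi\|$. Consequently $m$ and $m_h$ are bounded, uniformly in $h$, by a multiple of $\|\cdot\|^{-1}(1+\|\cdot\|)^{-d}$, which lies in $L^2(\R^d)$ because $d\ge3$. Thus $m_h\to m$ in $L^2(\R^d)$.

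Write $^*$ for the conjugate transpose. Since $\nabla G_h$ is real, for each fixed $\zeta\in\Z^d$ we have
\[
\cF[W_h](\zeta)=h^d\sum_{\xi\in\Z^d}m(h\xi+h\zeta)\,m(h\xi)^*=\int_{\R^d}m_h(\cdot+h\zeta)\,m_h^*\longrightarrow\int_{\R^d}m\,m^*=\Gamma,
\]
by the continuity of translations in $L^2(\R^d)$. Hence $\int W_hf\to f(0)\Gamma$ for every trigonometric polynomial $f$. As $\|W_h\|_{L^1}\lesssim1$ by~\eqref{eq:G}, the same holds for every continuous periodic $f$, which proves~\eqref{eq:W}. Finally, $\Gamma$ is finite because $m\in L^2(\R^d)$, and positive definite because $\cF[K]$ does not vanish near the origin.\qed

\section{Proof of the Central Limit Theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:clt}. Fix $0<\gamma<\min\{1/4,\kappa,s-\kappa\}$, let $\theta=\gamma^2/(d+4)$, and set
\[
\beta=\gamma\theta/3,\qquad\eta=h^\gamma,\qquad\delta=h^{-2\beta}\tau.
\]
By~\eqref{eq:kappa}, we have $\delta\le\eta\le1$ for large $n$, and
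\begin{equation}\label{eq:under}
h^{s+1}\asymp h^{s-\kappa}\tau=o(\eta\tau).
\end{equation}
Let us check the remaining hypotheses of Theorem~\ref{thm:lin} on the event of Lemma~\ref{lem:sup}, for large $n$. Note that $\log n\lesssim h^{-\epsilon}$ for every $\epsilon>0$.

First, $\hat q_n-q_h=L_0V_n$, so~\eqref{eq:interp} gives
\[
\|\hat q_n-q_h\|_{\cC^\gamma}\lesssim h^{-1-\gamma}\tau\log n\asymp h^{\kappa-\gamma}\log n\longrightarrow0.
\]
Also, $\|q_h\|_{\cC^\gamma}\le\|K\|_{L^1(\R^d)}\|q\|_{\cC^\gamma}$, and $q_h\to q$ uniformly. Thus $\hat q_n$ is a positive probability density, and $\omega_\gamma(p,q,\hat q_n)\lesssim1$.

Second, $b_n$ and $v_n$ have mean zero, so their uniform norms are controlled by those of their gradients. Lemmas~\ref{lem:bias} and~\ref{lem:sup}, together with~\eqref{eq:interp} and~\eqref{eq:under}, give
\[
\|v_n\|_{\cC^{1+\beta}}\lesssim h^{-\beta}\tau\log n=o(\delta),\qquad
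\|v_n\|_{L^2}\lesssim h^{s+1}+h^{1/4}\tau\log n=o(\eta\delta).
\]

Theorem~\ref{thm:lin} therefore applies with probability tending to one, and its error is of order $\eta^\theta\delta=h^\beta\tau=o(\tau)$. Since $\nabla b_n(y)=o(\tau)$ by Lemma~\ref{lem:bias} and~\eqref{eq:under}, we conclude that
\[
\tau^{-1}\big(\hat T_n(x)-T_0(x)\big)=-M^{-1}\tau^{-1}\nabla V_n(y)+o_p(1).
\]
By Lemma~\ref{lem:var}, the right-hand side converges to a centered Gaussian law with the finite and positive definite covariance $q(y)M^{-1}\Gamma M^{-1}$. Recalling that $A_0=q(y)M^{-1}$, and substituting $\xi=M\zeta$ in the definition of $\Gamma$, we find
\[
q(y)M^{-1}\Gamma M^{-1}=\frac{\det M}{q(y)}\int_{\R^d}\zeta\zeta^\top\left(\frac{|\cF[K](M\zeta)|}{2\pi\langle M\zeta,\zeta\rangle}\right)^2d\zeta.
\]
By~\eqref{eq:MAy}, $\det M/q(y)=1/p(x)$, so this matrix is $\Sigma(x)$.\qed

\section{Discussion}\label{sec:disc}

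The weaker hypotheses come from the divergence form of equation~\eqref{eq:intro}. The nonlinearity enters only through the coefficient $A$, so its contribution is proportional to $\nabla u$, the very quantity being estimated. It is then enough that $A(y)$ converge to $A_0$ at some polynomial rate, however slow. The condition $a<1/d$ which ensures this is close to necessary for any approach through Theorem~\ref{thm:caf}, since $\hat q_n$ is no longer consistent when $a\ge1/d$.

We have not revisited the other results of \citet{clt}, such as their expansion of the potential in the $\cC^{2+\beta}$ norm and the failure of weak convergence in $L^2$. Nor does our proof cover the case $d=2$, which they treat only for uniform measures. Theorem~\ref{thm:lin} holds there, but $V_n$ is then smaller than $\nabla V_n$ by only a logarithmic factor, and this gain does not absorb the loss $h^{-\beta}$.

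\appendix
\section{Background on Elliptic Equations}\label{app:pde}

We use one classical estimate, in a local and a periodic form.

\begin{lemma}[Schauder Estimate]\label{lem:schauder}
Let $d\ge2$ and $0<\alpha<1$. Let $A$ be a symmetric matrix field with $A\succeq I_d/\Lambda$ and $\|A\|_{\cC^\alpha}\le\Lambda$, let $f\in L^\infty$, and let $F$ be a $\cC^\alpha$ vector field. Consider the equation
\[
\dv(A\nabla w)=f+\dv F.
\]
The following hold with a constant $C=C(d,\alpha,\Lambda)$.
\begin{enumerate}
\item[(i)] If $A,f,F$ are given on $B_1$, then every weak solution $w\in H^1(B_1)$ satisfies
\[
\|w\|_{\cC^{1+\alpha}(B_{1/2})}\le C\big(\|w\|_{L^2(B_1)}+\|f\|_{L^\infty(B_1)}+\|F\|_{\cC^\alpha(B_1)}\big).
\]
\item[(ii)] If $A,f,F$ are periodic and $\int f=0$, then there is a unique mean-zero weak solution $w\in H^1(\T^d)$, and $\|w\|_{\cC^{1+\alpha}}\le C(\|f\|_\infty+\|F\|_{\cC^\alpha})$.
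\end{enumerate}
\end{lemma}

Part (i) is Theorem~8.32 and Corollary~8.36 of \citet{gt}, where their Theorem~8.17 allows the uniform norm of $w$ to be replaced by its $L^2$ norm. For part (ii), the Lax-Milgram lemma and the Poincar\'e inequality give existence, uniqueness, and the bound $\|w\|_{L^2}\lesssim\|f\|_\infty+\|F\|_\infty$. It remains to apply part (i) on every unit ball.

\begin{thebibliography}{99}

\bibitem[Ambrosio et~al.(2012)]{acdf}
Ambrosio, L., Colombo, M., De~Philippis, G., and Figalli, A. (2012).
Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case.
\emph{Comm. Partial Differential Equations}, 37:2209--2227.

\bibitem[Balakrishnan et~al.(2025)]{survey1}
Balakrishnan, S., Manole, T., and Wasserman, L. (2025).
Statistical inference for optimal transport maps: recent advances and perspectives.
arXiv:2506.19025.

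\bibitem[Brenier(1991)]{brenier}
Brenier, Y. (1991).
Polar factorization and monotone rearrangement of vector-valued functions.
\emph{Comm. Pure Appl. Math.}, 44:375--417.

\bibitem[Caffarelli(1990)]{caf90}
Caffarelli, L.~A. (1990).
Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation.
\emph{Ann. of Math.}, 131:135--150.

\bibitem[Caffarelli(1992)]{caf92}
Caffarelli, L.~A. (1992).
The regularity of mappings with a convex potential.
\emph{J. Amer. Math. Soc.}, 5:99--104.

\bibitem[Caja-Lopez et~al.(2026)]{cdk}
Caja-Lopez, F.-U., Delgadino, M.~G., and Kitagawa, J. (2026).
Stability of optimal transport maps and second variation of the 2-Monge-Kantorovich distance.
arXiv:2605.24232.

\bibitem[Cordero-Erausquin(1999)]{cordero}
Cordero-Erausquin, D. (1999).
Sur le transport de mesures p\'eriodiques.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 329:199--202.

\bibitem[del Barrio et~al.(2025)]{survey2}
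del Barrio, E., Gonz\'alez-Sanz, A., Loubes, J.-M., and Rodr\'iguez-V\'itores, D. (2025).
Distributional limit theory for optimal transport.
arXiv:2505.19104.

\bibitem[Gilbarg and Trudinger(2001)]{gt}
Gilbarg, D. and Trudinger, N.~S. (2001).
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer.

\bibitem[Gonz\'alez-Sanz et~al.(2026)]{gms}
Gonz\'alez-Sanz, A., Mordant, G., and Sheng, S. (2026).
Empirical optimal transport potentials: fast rates and a functional central limit theorem.
arXiv:2608.00649.

\bibitem[Gonz\'alez-Sanz and Sheng(2024)]{gss}
Gonz\'alez-Sanz, A. and Sheng, S. (2024).
Linearization of Monge-Amp\`ere equations and statistical applications.
arXiv:2408.06534.

\bibitem[H\"utter and Rigollet(2021)]{hutter}
H\"utter, J.-C. and Rigollet, P. (2021).
Minimax estimation of smooth optimal transport maps.
\emph{Ann. Statist.}, 49:1166--1194.

\bibitem[Kono(2026)]{kono}
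Kono, H. (2026).
Central limit theorems for optimal transport functionals.
arXiv:2610.27857.

\bibitem[Letrouit and Manole(2026)]{lm}
Letrouit, C. and Manole, T. (2026).
Sharp stability of Brenier potentials and its link to Poincar\'e inequalities.
arXiv:2610.37659.

\bibitem[Loeper(2005)]{loeper}
Loeper, G. (2005).
On the regularity of the polar factorization for time dependent maps.
\emph{Calc. Var. Partial Differential Equations}, 22:343--374.

\bibitem[Manole et~al.(2023)]{clt}
Manole, T., Balakrishnan, S., Niles-Weed, J., and Wasserman, L. (2023).
Central limit theorems for smooth optimal transport maps.
arXiv:2312.12407.

\bibitem[Manole et~al.(2024)]{plugin}
Manole, T., Balakrishnan, S., Niles-Weed, J., and Wasserman, L. (2024).
Plugin estimation of smooth optimal transport maps.
\emph{Ann. Statist.}, 52:966--998.

\bibitem[Nitsche and Schatz(1974)]{ns}
Nitsche, J.~A. and Schatz, A.~H. (1974).
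Interior estimates for Ritz-Galerkin methods.
\emph{Math. Comp.}, 28:937--958.

\end{thebibliography}

\end{document}
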